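\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gh}{\widehat{\mathcal{G}}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\CY}{\mathrm{C}Y}
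\newcommand{\CoD}{\mathrm{C}\mathcal{D}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\ind}{\operatorname{ind}}

\title[Untwisted groupoid models by surgery on orbits]{Untwisted groupoid models for classifiable stably finite C$^*$-algebras by surgery on orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ivanov and Raad that all classifiable stably finite $C^*$-algebras come from principal \'etale groupoids without a twist. We start from an AF equivalence relation and change countably many of its orbits. One orbit is blown up, which creates the torsion of $K_0$. The others are glued in pairs, which cuts $K_0$ down to size and creates $K_1$. Neither operation affects minimality or the invariant measures. One construction covers the unital and the non-unital algebras.
\end{abstract}

\maketitle
\tableofcontents

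%======================================================================
\section{Introduction}\label{sec:intro}

\subsection{Context and motivation}
Which $C^*$-algebras are the $C^*$-algebras of \'etale equivalence relations? By the work of Kumjian \cite{Ku} and Renault \cite{Re08}, a separable $C^*$-algebra with a $C^*$-diagonal comes from such a relation together with a twist. So one has to find a diagonal whose twist is trivial.

Call a $C^*$-algebra \emph{classifiable} if it is separable, simple and nuclear, absorbs the Jiang--Su algebra $\JS$, and satisfies the UCT. Li \cite{Li} found diagonals in all stably finite classifiable algebras, with trivial twist when $K_0$ is torsion-free. The question whether twists are ever needed appears in \cite[Problem~XLIII]{STW}. Untwisted models for various classes of invariants were built in \cite{DPS18,Pu18,DPS24,Has}, and relations with torsion in their homology in \cite{ALT}. The purely infinite case is due to Evington and Sibbel \cite{ES2} and, independently, to Oyetunbi and Yang \cite{OY}. Ivanov and Raad settled the stably finite case.

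\begin{theorem}[Main theorem, {\cite[Theorem~1.1]{IR}}]\label{thm:main}
For each classifiable stably finite $C^*$-algebra $A$ there is a second countable, locally compact Hausdorff, principal \'etale groupoid $\G$ with $A\cong C^*(\G)$. Hence $A$ contains a $C^*$-diagonal with trivial Weyl twist.
\end{theorem}

The proof in \cite{IR} represents torsion classes by finite coverings of finite complexes. It uses Adams' periodic maps and the theorems of Barratt--Priddy--Quillen and Hausmann--Vogel. The resulting building blocks go into two different inductive systems, whose connecting maps are perturbed to obtain simplicity while the traces are controlled by estimates. A third argument handles non-unital algebras with projections in the stabilization.

The proof below needs no stable homotopy theory, no perturbation of connecting maps and no trace estimates, and it uses no result of \cite{IR}. Besides standard facts, it rests on the classification theorem and on the existence of one untwisted model of $\JS$; both are also used in \cite{IR}. Neither is needed for the following range theorem, which contains all the work.

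\begin{theorem}[Untwisted range theorem]\label{thm:range}
Let $G_0,G_1$ be countable abelian groups, $\Delta$ a nonempty metrizable Choquet simplex and $\rho\colon G_0\to\Aff(\Delta)$ any homomorphism. Suppose that we are given either
\begin{enumerate}
\item[\textup{(U)}] an element $u\in G_0$ with $\rho(u)=1$, or
\item[\textup{(N)}] a function $\gamma=\sup_kf_k$, where $f_k\in\Aff(\Delta)$ and $0<f_1<f_2<\cdots$ pointwise.
\end{enumerate}
Then there is a minimal, amenable, second countable, locally compact Hausdorff, principal \'etale groupoid whose $C^*$-algebra has $K$-groups $G_0,G_1$, trace cone $\R_{\ge0}\Delta$ and pairing $\rho$. In Case \textup{(U)} the algebra is unital and $[1]=u$. In Case \textup{(N)} it is non-unital and its scale equals $\gamma$ on $\Delta$.
\end{theorem}

\subsection{The method of proof}
Write $G_1=(\bigoplus_\N\Z)/W$ with $W$ of infinite rank, put $H=G_0\oplus W$, and extend $\rho$ to a map on $H$ with dense range. Then $G_0$ and $G_1$ are the kernel and the cokernel of $\delta\colon H\to\bigoplus_\N\Z$, $\delta(g,w)=w$. If $R$ is the torsion subgroup, $H/R$ is the dimension group of a minimal AF relation with trace simplex $\Delta$. We operate on this relation twice.
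\begin{enumerate}[label=(\arabic*)]
\item \emph{Blowing up one orbit.} Each point of one orbit is replaced by the cone over a principal version $\cD$ of the Cuntz groupoid of $\mathcal O_2$. This does not change $K$-theory. At the open end of the cones we then pass to a subgroupoid, given by a graph with $K_0=R$. Now $K_0$ is an extension of $H/R$ by $R$, and a labelling of the orbit by vertices of the graph makes it $H$, with the right unit.
\item \emph{Gluing orbits in pairs.} A bijection between two orbits which asymptotically respects the groupoid has an index $K_0\to\Z$. In an AF relation every homomorphism is such an index. Gluing countably many pairs of orbits with total index $\delta$ replaces $(K_0,K_1)=(H,0)$ by $(\ker\delta,\operatorname{coker}\delta)$.
\end{enumerate}
Both operations take place on sets that are null for all invariant measures.

Several ingredients have earlier sources. Enlarging $G_0$ and cutting it back by a difference of two representations is Elliott's idea \cite{Ell}. It is used in \cite{Li,IR}, as are the torsion defects of Section~\ref{ss:colours} and the restriction to an open set which fixes the scale. The final tensoring with $\JS$ is as in \cite{IR}. Changing $K$-theory along thin sets of orbits is the theme of Putnam's excision theorem \cite{Pu18,Pu21}. The work closest to (2) is that of Haslehurst \cite{Has}, whose quotients of AF relations keep $K_0$ and acquire a torsion-free $K_1$; what we add is the use of a nonzero index. Orbits are blown up to spaces, rather than groupoids, by Deeley, Putnam and Strung \cite{DPS21}. Our finite approximations of a cone imitate Voiculescu's proof that cones are quasidiagonal \cite{Vo}. Graphs with prescribed $K$-theory go back to Szyma\'nski \cite{Sz}, and the removal of isotropy by coupling to a free $\Z$-action is taken from \cite{BCSS,ES1}.

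\subsection{Organization}
\emph{Part~I} contains the tools: standard facts (Section~\ref{sec:prelim}), gluing (Section~\ref{sec:glue}) and the graph groupoid (Section~\ref{sec:graph}). \emph{Part~II} contains the blow-up (Section~\ref{sec:blowup}) and the proofs of the two theorems (Section~\ref{sec:proof}).

\subsection{Conventions}
A \emph{relation} on $X$ is a second countable, locally compact Hausdorff, principal \'etale groupoid with unit space $X$. Its arrows are written as pairs $(a,b)$, with source $s(a,b)=b$. For a countable set $F$, $F^2$ is the discrete pair groupoid. A space regarded as a groupoid has only units. We write $K_*(\G)$ for $K_*(C^*(\G))$, and a \emph{$K$-equivalence} is a homomorphism inducing isomorphisms on $K$-theory. The cone of densely finite lower semicontinuous traces of $A$ is $\Tt(A)$, with the topology of pointwise convergence on the Pedersen ideal. The \emph{scale} of $A$ is the function $\tau\mapsto\|\tau\|\in[0,\infty]$ on $\Tt(A)$.

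\subsection{Statement on the use of artificial intelligence}
The arguments and the text of this paper were produced by the AI system Claude.

%======================================================================
\part*{Part I: The tools}

\section{Groupoids, Bratteli diagrams and classification}\label{sec:prelim}

\subsection{Standard facts}
General references are \cite{Re80,Sims}. A \emph{factor map} of relations is a continuous proper surjective homomorphism which is bijective on each source fibre.
\begin{enumerate}[label=(R\arabic*)]
\item Amenability of a relation is a Borel property \cite{ADR,Re15}, so it can be checked on the pieces of a finite partition into invariant Borel sets. It passes to open subgroupoids and products, and holds for AF and Deaconu--Renault groupoids. If $\G$ is amenable, then $C^*(\G)=C^*_r(\G)$ is nuclear, satisfies the UCT \cite{Tu}, and is simple if $\G$ is minimal. For a closed invariant set $F\subset X$, restriction $C^*(\G)\to C^*(\G|_F)$ is then onto with kernel $C^*(\G|_{X\setminus F})$.
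\item An open subgroupoid $\cH\subset\G$ and a factor map $\G\to\cH$ each give an inclusion $C^*_r(\cH)\subset C^*_r(\G)$. Restriction to an open set meeting every orbit gives a full hereditary subalgebra, which has the same $K$-theory, trace cone and pairing.
\item Restriction to $C_c(X)$ is a bijection from $\Tt(C^*_r(\G))$ onto the invariant Radon measures on $X$, and the norm of a trace is the mass of its measure \cite[II.5.4]{Re80}, \cite[\S7]{GM}.
\item Let $\G_n$ be relations on compact spaces $X_n$. Suppose that for each $n$ we have a factor map onto $\G_n$ from an open subgroupoid of $\G_{n+1}$ containing $X_{n+1}$. Then $\G_n$ acts on $X_m$ for $m\ge n$, hence on $X_\infty=\varprojlim X_m$, and $\G_n\ltimes X_\infty$ is open in $\G_{n+1}\ltimes X_\infty$. The union of these groupoids is a relation on $X_\infty$ with reduced $C^*$-algebra $\varinjlim C^*_r(\G_n)$ \cite[Theorem~3.6]{BL}, \cite[\S5]{Li}.
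\end{enumerate}
We use the Mayer--Vietoris sequence \cite[\S21.2]{Bl} in the following two cases.

\begin{lemma}\label{lem:MV}
Let $q\colon B\to Q$ be a surjective $*$-homomorphism, $P\subset Q$ a $C^*$-subalgebra and $A=q^{-1}(P)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $P\subset Q$ is a $K$-equivalence, so is $A\subset B$.
\item If $K_*(Q)=0$, then $K_*(A)\to K_*(B)\oplus K_*(P)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\subsection{AF relations}\label{ss:AF}
Let $\bar H$ be a countable torsion-free abelian group of rank at least two, $\theta\colon\bar H\to\Aff(\Delta)$ a homomorphism with dense range, and $\theta(\bar u)=1$. Declare $h\ne0$ positive if $\theta(h)$ is strictly positive. Then $(\bar H,\bar u)$ is a simple dimension group with state space $\Delta$ \cite{EHS}, \cite[Chapter~14]{Goo}. It is therefore given by a Bratteli diagram with vertex sets $V_0=\{v_0\},V_1,V_2,\dots$. After telescoping, $|V_n|\ge2$ for $n\ge1$, and any two vertices in $V_{n-1}$ and $V_n$ are joined by at least $b_n$ edges, where the numbers $b_n\ge3$ may be prescribed in advance.

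Let $X$ be the Cantor set of infinite paths from $v_0$. For a vertex $v$, let $P_v$ be the set of paths from $v_0$ to $v$, and $X_v$ the space of infinite paths from $v$. The tail relation is
\[
\cT=\bigcup_n\cT_n,\qquad \cT_n=\bigsqcup_{v\in V_n}P_v^2\times X_v .
\]
It is minimal, $K_0(\cT)=\bar H$, $[1]=\bar u$ and $K_1(\cT)=0$. Its tracial state space is $\Delta$, with pairing $\theta$. For $\mu\in P_v$ the class of the cylinder $Z(\mu)=\mu X_v$ is denoted by $[v]$; thus $[v]=\sum_{e\colon v\to w}[w]$, the sum being over the edges leaving $v$. A $\cT_n$-orbit has the form $P_v\omega$ with $v\in V_n$ and $\omega\in X_v$, and we call $v$ its \emph{type}. Each $\cT$-orbit contains infinitely many $\cT_n$-orbits of each type.

\subsection{Classification}

\begin{theorem}[{\cite[Theorem~14.9]{GL4}, \cite[Theorem~5.2]{GL3}}]\label{thm:class}
Let $A$ and $B$ be classifiable and stably finite. The cone $\Tt(A)$ has a nonempty metrizable Choquet simplex as a base. Suppose there are isomorphisms $K_i(A)\cong K_i(B)$, $i=0,1$, and an isomorphism of topological cones $\Tt(A)\cong\Tt(B)$, compatible with the pairings and the scales. Suppose also that both algebras are non-unital, or that both are unital and the classes of the units correspond. Then $A\cong B$.
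\end{theorem}

The invariant of \cite{GL4} also records the set of classes of projections in $A$. By \cite[Theorem~5.2]{GL3} this set consists of $0$, of the classes whose pairing lies strictly between $0$ and the scale, and of $[1]$ if there is a unit. So it is determined by the data above.

%======================================================================
\section{Gluing orbits}\label{sec:glue}

\subsection{Matchings and their index}

\begin{definition}[Matchings]\label{def:matching}
A \emph{matching} for a relation $\G$ consists of pairwise distinct infinite orbits $N_j,N_j'$ $(j\ge1)$, with unions $N$ and $N'$, and a bijection $\sigma$ from a cofinite subset of $N$ onto a cofinite subset of $N'$ which takes points of $N_j$ to points of $N_j'$. The finitely many remaining points of $N\cup N'$ are \emph{unmatched}.

Let $\bar N_j$ be $N_j\sqcup N_j'$ with $a$ and $\sigma a$ identified. Put $\bar N=\bigsqcup_j\bar N_j$ and $J=\bigoplus_j\mathcal K(\ell^2\bar N_j)$, a $c_0$-sum. Define representations $\pi,\pi'$ of $C^*_r(\G)$ on $\ell^2\bar N$ by sending $f\in C_c(\G)$ to the matrices $(f(a,b))_{a,b\in N}$ and $(f(a,b))_{a,b\in N'}$, extended by zero. The matching is \emph{asymptotic} if $\pi-\pi'$ takes values in $J$.
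\end{definition}

The elements $b$ with $\pi(b)-\pi'(b)\in J$ form a $C^*$-subalgebra, so it suffices to test generators. For an asymptotic matching, $(\pi,\pi')$ is a quasihomomorphism in the sense of Cuntz \cite[\S17.6]{Bl} and induces the \emph{index}
\[
\ind\colon K_0(\G)\to K_0(J)=\textstyle\bigoplus_j\Z .
\]
If $e$ is a projection and $\pi(e)-\pi'(e)$ has finite rank, the $j$th coordinate of $\ind[e]$ is the trace of this difference on $\ell^2\bar N_j$. Up to sign, $\ind$ is the boundary map of the extension
\begin{equation}\label{eq:ext}
0\to C_0((0,1),J)\to E\to C^*_r(\G)\to0,
\end{equation}
where $E$ consists of the pairs $(b,h)$ with $b\in C^*_r(\G)$ and $h$ a norm continuous path in $\pi(b)+J$ from $h(0)=\pi(b)$ to $h(1)=\pi'(b)$.

\begin{proposition}[Every index occurs]\label{prop:match}
Let $\cT$ be as in Section~\textup{\ref{ss:AF}}, $O$ an orbit and $\delta\colon K_0(\cT)\to\bigoplus_j\Z$ a homomorphism. There is an asymptotic matching, disjoint from $O$, with $\ind=\delta$. It has no unmatched points if $\delta[1]=0$. Moreover, for each $n$ there are finite $\cT_n$-invariant sets $M_n\subset N$ and $M_n'\subset N'$ such that $\sigma$ maps $N\setminus M_n$ onto $N'\setminus M_n'$, and has the form
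\begin{equation}\label{eq:tails}
\sigma(\mu\omega)=\mu\omega'\qquad(\mu\in P_v)
\end{equation}
on each $\cT_n$-orbit $P_v\omega\subset N\setminus M_n$, with $\omega'\in X_v$ depending only on $\omega$.
\end{proposition}

\begin{proof}
Choose any distinct orbits $N_j,N_j'$ other than $O$. For each $j$ we choose finite $\cT_n$-invariant sets $M_{j,n}$ and $M_{j,n}'$ $(n\ge0)$, increasing to $N_j$ and $N_j'$, such that
\begin{equation}\label{eq:count}
\#_v(M_{j,n})-\#_v(M_{j,n}')=\delta_j[v]\qquad(v\in V_n),
\end{equation}
where $\#_v$ counts the $\cT_n$-orbits of type $v$. Take both sets empty as long as $n<j$ and $\delta_j[v]=0$ for all $v\in V_n$. From then on, start with finite $\cT_n$-invariant sets containing the previous sets and the first $n$ points of fixed enumerations. Then add $\cT_n$-orbits to one side or the other until \eqref{eq:count} holds. Since $\delta$ takes values in the direct sum, $M_n=\bigcup_jM_{j,n}$ and $M_n'=\bigcup_jM_{j,n}'$ are finite. If $\delta[1]=0$, then $M_0=M_0'=\emptyset$.

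For $v\in V_n$, equation \eqref{eq:count} at level $n+1$ gives
\[
\#_v(M_{j,n+1})-\#_v(M_{j,n+1}')=\sum_{e\colon v\to w}\delta_j[w]=\delta_j[v].
\]
So $M_{j,n+1}\setminus M_{j,n}$ and $M_{j,n+1}'\setminus M_{j,n}'$ contain equally many $\cT_n$-orbits of each type. Pair them off and define $\sigma$ on them by \eqref{eq:tails}. This gives a bijection $N\setminus M_0\to N'\setminus M_0'$. A map of the form \eqref{eq:tails} at one level has that form at all lower levels, which proves the last assertion.

Let $f$ be the indicator function of $\{(\mu,\nu)\}\times X_v$, where $\mu,\nu\in P_v$ and $v\in V_n$. By \eqref{eq:tails}, the matrix $\pi(f)-\pi'(f)$ is supported on the finite set $M_n\cup M_n'$. These functions generate $C^*(\cT)$, so the matching is asymptotic. For $\mu=\nu$ the trace of the difference on $\ell^2\bar N_j$ is the left side of \eqref{eq:count}. Hence $\ind=\delta$.
\end{proof}

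\subsection{The glued groupoid}

\begin{theorem}[Gluing]\label{thm:glue}
Let $\G$ be a minimal amenable relation on a compact space $X$, with an asymptotic matching. Suppose that $\G$ is an increasing union of open subgroupoids $\G_n\supset X$ whose orbits in $N$ are finite. Delete the unmatched points, and identify each remaining arrow $(a,b)$ over $N$ with $(\sigma a,\sigma b)$. The quotient $\G'$ is a minimal amenable relation, on a space $X'$, and $C^*(\G')\subset C^*(\G)$. The inclusion is unital if there are no unmatched points. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the inclusion fits into an exact sequence
\[
0\to K_0(\G')\to K_0(\G)\xrightarrow{\ \ind\ }\textstyle\bigoplus_j\Z\to K_1(\G')\to K_1(\G)\to0;
\]
\item restriction $\Tt(C^*(\G))\to\Tt(C^*(\G'))$ is an isomorphism of topological cones;
\item for each open $V\subset X$ there is an open $V'\subset X'$ such that $V$ and $V'$ have the same mass under all corresponding invariant measures.
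\end{enumerate}
\end{theorem}

\begin{proof}
Let $X^-$ be $X$ without the unmatched points. It is open and meets every orbit. The extension \eqref{eq:ext} for $\G|_{X^-}$ embeds in that for $\G$, by $K$-equivalences on the ideals and on the quotients. In Steps~1--3 we may therefore assume that there are no unmatched points, provided we allow $X$ to be locally compact. We write $\sigma(a,b)=(\sigma a,\sigma b)$.

\emph{Step 1: quotients are \'etale.} Let $\cH\supset X$ be an open subgroupoid with $\sigma(\cH|_N)=\cH|_{N'}$, and let $L\subset N$ be $\cH$-invariant. Let $q\colon\cH\to\cH/L$ be the quotient which identifies $g$ with $\sigma g$ for $g\in\cH|_L$. We claim that $\cH/L$ is an amenable relation and $q$ is a factor map. Algebraically $\cH/L$ is an equivalence relation, and $q$ is bijective on source fibres and on range fibres.

If $g_k\in\cH|_L$ are distinct and $f\in C_c(\cH)$, then $f(g_k)-f(\sigma g_k)\to0$, since these numbers are entries of a compact operator at distinct positions. So if $g_k$ and $\sigma g_k$ both converge in the one-point compactification of $\cH$, their limits agree. The identification is therefore a closed equivalence relation on this compact metrizable space, and it leaves $\infty$ alone. Hence $\cH/L$ is second countable, locally compact and Hausdorff, and $q$ is proper.

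The map induced by $q$ on composable pairs is proper and onto, hence a quotient map. So multiplication in $\cH/L$ is continuous, as is inversion. The unit space is open because its preimage is $X$. The source map is open because $q^{-1}(s(U))=s(q^{-1}(U))$ for $U\subset\cH/L$. These two properties make $\cH/L$ \'etale. It is Borel isomorphic to $\cH|_{X\setminus\sigma L}$, so it is amenable. This proves the claim. In particular $\G'=\G/N$ is an amenable relation and $C^*(\G')\subset C^*(\G)$. Images of dense orbits are dense, so $\G'$ is minimal.

\emph{Step 2: ungluing finitely many points.} Let $\cH_n$ be the largest subset of $\G_n$ that is saturated for $\G\to\G'$. It is a subgroupoid, and it is open because the quotient map is closed. The $\cH_n$ increase to $\G$ and have finite orbits in $N$. Choose finite $\cH_n$-invariant sets $F_n$ increasing to $N$, and put
\[
A_n=C^*(\cH_n/N)\ \subset\ B_n=C^*\big(\cH_n/(N\setminus F_n)\big)\ \subset\ C^*(\G),\qquad Q_n=C^*(\cH_n|_{F_n})\subset J .
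\]
All three sequences increase. The union of the $A_n$ is dense in $C^*(\G')$, and that of the $Q_n$ is dense in $J$.

The union of the $B_n$ is dense in $C^*(\G)$. Indeed, let $f\in C_c(\cH_m)$. By Step~1, the functions in $\bigcup_{n\ge m}C_c(\cH_m/(N\setminus F_n))$ separate the points of $\cH_m$ and have no common zero. By the Stone--Weierstrass theorem they approximate $f$ uniformly. Multiply the approximants pointwise by a fixed function in $C_c(\cH_m/N)$ which is $1$ on the support of $f$. Their supports then lie in one compact set, so they converge to $f$ in norm.

\emph{Step 3: $K$-theory.} For $b\in B_n$, the operators $\pi(b)$ and $\pi'(b)$ leave $\ell^2F_n$ invariant and agree on its complement. Their restrictions to $\ell^2F_n$ define the map $B_n\to Q_n\oplus Q_n$ given by the closed invariant set $F_n\cup\sigma F_n$. By (R1) this map is onto, it takes $A_n$ onto the diagonal, and its kernel lies in $A_n$, because the two groupoids agree away from $F_n\cup\sigma F_n$. So $A_n$ is the preimage of the diagonal.

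Embed $C^*(\G')$ in the algebra $E$ of \eqref{eq:ext} by constant paths. Let $E_n\subset E$ consist of the pairs $(b,h)$ with $b\in B_n$ and $h$ a path in $\pi(b)+Q_n$. Restricting $h$ to $\ell^2F_n$ is a surjection $E_n\to C([0,1],Q_n)$, and the preimage of the constant paths is $A_n$. By Lemma~\ref{lem:MV}(a), $A_n\subset E_n$ is a $K$-equivalence. Since $E_n$ contains $C_0((0,1),Q_n)$ and maps onto $B_n$, the $E_n$ have dense union in $E$. Hence $C^*(\G')\subset E$ is a $K$-equivalence, and (a) is the six-term sequence of \eqref{eq:ext}.

\emph{Step 4: measures.} We return to the compact space $X$. It is infinite and $\G$ is minimal, so $X$ has no isolated points. Hence every orbit meets every nonempty open set infinitely often, in $X$ and therefore in $X'$. It follows that invariant Radon measures on $X$ and on $X'$ have no atoms. Away from countable invariant sets, $\G$ and $\G'$ are the same Borel groupoid. So an invariant Radon measure on $X$, being finite, gives one on $X'$. Conversely, one on $X'$ gives an invariant Borel measure on $X$ that is finite on some nonempty open set, hence finite by minimality and compactness.

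By (R3), the map in (b) is a bijection, and it is clearly linear and continuous. Fix a nonzero positive $e\in C_c(X')$. The base $\{\tau:\tau(e)=1\}$ of $\Tt(C^*(\G))$ is compact, so the map is a homeomorphism on this base and hence on the cone. For (c), let $V'$ be the complement in $X'$ of the image of $X^-\setminus V$. It is open, and its preimage differs from $V$ by a countable set.
\end{proof}

%======================================================================
\section{A graph groupoid carrying the torsion}\label{sec:graph}

Throughout this section $R$ is a countable abelian torsion group.

\subsection{The graph}

\begin{lemma}\label{lem:graph}
There are a countable set $S$, two maps $c\mapsto c\cdot0$ and $c\mapsto c\cdot1$ from $S$ to itself, and a surjection $S\to R$, $c\mapsto[c]$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item for all $c,c'\in S$ there is a binary word $w$ with $c\cdot w=c'$;
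\item the sequence $0\to\Z S\to\Z S\to R\to0$, with first map $c\mapsto c-c\cdot0-c\cdot1$, is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
Map a set of symbols $\{a_1,a_2,\dots\}$ onto $R$. The kernel of $\bigoplus_j\Z a_j\to R$ is free of infinite rank; let $k_1,k_2,\dots$ be a basis. Write $k_i=\sum_j(m_{ij}-n_{ij})a_j$ as a finite sum with $m_{ij},n_{ij}\ge0$, and with $m_{ij},n_{ij}\ge1$ for $j\le i+1$. Add symbols $b_i$ and consider the equations
\[
a_i=a_i+a_i+b_i,\qquad b_i=b_i+\sum_j(m_{ij}a_j+n_{ij}b_j).
\]
The first family says that $b_i=-a_i$, and the second then says that $k_i=0$. So the equations are linearly independent and present $R$. There is one equation for each symbol. Starting from any symbol, we reach any other by passing repeatedly to a symbol on the right side of its equation.

Now replace each equation $c=c_1+\dots+c_d$, where $d\ge3$, by
\[
c=c_1+e_2,\quad e_2=c_2+e_3,\quad\dots,\quad e_{d-1}=c_{d-1}+c_d,
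\]
with new symbols $e_i$. This preserves all the properties just listed. Let $S$ be the set of all symbols, and let $c=c\cdot0+c\cdot1$ be the equation of $c$.
\end{proof}

\subsection{The groupoids}
Let $\widehat\Q$ be the compact dual group of the discrete group $\Q$, and fix $z_0\ne0$ in it. As $\widehat\Q$ is torsion-free, $z_0$ has infinite order. As $\widehat\Q$ is an inverse limit of circles, $K^0(\widehat\Q)=\Z[1]$, and $K^1(\widehat\Q)=\Q$ consists of the classes of the characters. Translations act trivially on both groups. Put $Y=\{0,1\}^\N\times\widehat\Q$, and consider the local homeomorphisms
\[
(i_1i_2\dots,z)\mapsto(i_2i_3\dots,z+z_0),\qquad(c,i_1i_2\dots,z)\mapsto(c\cdot i_1,i_2i_3\dots,z+z_0)
\]
of $Y$ and of $S\times Y$. Let $\cD$ and $\cE$ be their Deaconu--Renault groupoids; thus two points are equivalent if some iterate of one equals some iterate of the other. Neither map has a periodic point, so $\cD$ and $\cE$ are amenable relations.

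\begin{proposition}\label{prop:DE}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cE$ is an open subgroupoid of $S^2\times\cD$ containing all units. Each set $\{c\}\times Y$ meets every $\cE$-orbit.
\item $K_*(\cD)=0$, $K_1(\cE)=0$ and $K_0(\cE)=R$. The class of $\{c\}\times Y$ is $[c]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The groupoid $\cD$ is covered by the open bisections $B_{w,w'}$ which replace an initial word $w'$ by $w$ and translate the second coordinate by $(|w'|-|w|)z_0$. The corresponding bisections of $\cE$ are the sets $\{(c,c')\}\times B_{w,w'}$ with $c\cdot w=c'\cdot w'$. This gives the first assertion. The second follows from Lemma~\ref{lem:graph}(a), on taking $w'$ empty.

(b) $C^*(\cE)$ is the algebra of the topological graph with vertex space $S\times\widehat\Q$ in which $(c,z)$ is joined to $(c\cdot0,z+z_0)$ and $(c\cdot1,z+z_0)$ \cite[Theorem~5.2]{Ye}. All vertices are regular. The exact sequence of Pimsner and Katsura \cite[Corollary~6.10]{Ka} reads
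\[
\cdots\to\Z S\otimes K^i(\widehat\Q)\to\Z S\otimes K^i(\widehat\Q)\to K_i(\cE)\to\Z S\otimes K^{i+1}(\widehat\Q)\to\cdots .
\]
The first map is that of Lemma~\ref{lem:graph}(b) tensored with the identity, and the second is induced by $C_0(S\times\widehat\Q)\subset C^*(\cE)$. For $i=0$ the first map is injective with cokernel $R$. For $i=1$ it is bijective, since $R\otimes\Q=0$. This gives $K_*(\cE)$. For $\cD$ the set $S$ is replaced by a point, and the first map is multiplication by $1-2=-1$.
\end{proof}

\subsection{Slowly varying functions}

\begin{lemma}\label{lem:slow}
There are functions $\varphi_m\colon Y\to[0,1]$ $(m\ge1)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Lambda_m=\{\varphi_m>0\}$ is a finite subset of one $\cD$-orbit.
\item If $D\subset\cD$ is compact and $m$ is large, then $|\varphi_m(y)-\varphi_m(y')|\le1/m$ for all $(y,y')\in D$.
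\item There are $y_m\in\Lambda_m$ such that the sequence $(\varphi_m(y_m),y_m)$ accumulates at every point of $[0,1]\times Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a sequence $(t_m,y_m)$ in $(0,1]\times Y$ which accumulates everywhere. Choose increasing compact symmetric sets $D_m\supset Y$ whose interiors cover $\cD$. Let $l_m(y)$ be the least $k\ge0$ with $(y,y_m)\in D_m^k$, where $D_m^0=Y$, and let $l_m(y)=\infty$ if there is none. Put $\varphi_m=t_m\max\{0,1-l_m/m\}$. Compact sets meet source fibres in finite sets, which gives (a). For $(y,y')\in D_m$ we have $l_m(y)\le l_m(y')+1$ and vice versa, which gives (b). Finally $\varphi_m(y_m)=t_m$.
\end{proof}

Let $\CY=([0,1]\times Y)/(\{0\}\times Y)$ be the cone over $Y$, with vertex $*$. Let $\CoD$ be the relation on $\CY$ obtained from $(0,1]\times\cD$ by adding $*$ as a one-point orbit. Its $C^*$-algebra is the unitization of $C_0((0,1])\otimes C^*(\cD)$, so the inclusion of the scalars is a $K$-equivalence.

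%======================================================================
\part*{Part II: The construction}

\section{Blowing up one orbit}\label{sec:blowup}

Let $H$ be a countable abelian group of rank at least two, with torsion subgroup $R$. Let $\theta\colon H\to\Aff(\Delta)$ be a homomorphism with dense range, and let $u\in H$ satisfy $\theta(u)=1$. Apply Section~\ref{ss:AF} to $\bar H=H/R$ and the image $\bar u$ of $u$, with $b_m=\max\{3,|\Lambda_m|\}$.

Fix a path $x=x_1x_2\dots\in X$ with vertices $v_0,v_1,\dots$, and write $x_{>n}=x_{n+1}x_{n+2}\dots$. Let $O$ be the $\cT$-orbit of $x$ and $O_n=P_{v_n}x_{>n}$ its $\cT_n$-orbit. For each $m\ge1$ choose $w_m\in V_m\setminus\{v_m\}$, and identify $\Lambda_m$ with a set of edges from $v_{m-1}$ to $w_m$. Finally, let
\[
\beta_m\colon X_{w_m}\to[0,1]
\]
be continuous functions which attain the value $1$. They are arbitrary in this section and will be specified in Lemma~\ref{lem:compatible}.

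\subsection{Blowing up one point}\label{ss:local}
For $\lambda\in\Lambda_m$ and $\omega\in X_{w_m}$ write $[m,\lambda,\omega]$ for the path $x_1\dots x_{m-1}\lambda\omega$. For fixed $m$ and $\lambda$ these paths form a cylinder. The cylinders are disjoint and accumulate only at $x$. So we obtain a continuous map $\psi\colon X\setminus\{x\}\to\CY$ by putting
\[
\psi[m,\lambda,\omega]=\big(\varphi_m(\lambda)\beta_m(\omega),\lambda\big),\qquad\psi=*\ \text{elsewhere}.
\]
Let $\Xh_0\subset X\times\CY$ be the union of $\{x\}\times\CY$ and the graph of $\psi$. It is compact. We identify the graph with $X\setminus\{x\}$. It is open, and it is dense by Lemma~\ref{lem:slow}(c), because each $\beta_m$ attains $1$. Write $(t(\xi),y(\xi))$ for the cone coordinate of $\xi\in\Xh_0$; the function $y$ is defined and continuous on $\{t>0\}$. Let $U_n\subset\Xh_0$ be the preimage of the cylinder $Z(x_1\dots x_n)$.

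Define an equivalence relation on $\{t>0\}$ whose classes are the sets
\[
\{[m,\lambda,\omega]:\lambda\in\Lambda_m\}\quad(\beta_m(\omega)>0)\qquad\text{and}\qquad\{x\}\times\{t\}\times(\text{a $\cD$-orbit})\quad(t>0).
\]
Topologize it by the embedding $(\xi,\xi')\mapsto(\xi,\xi',d(\xi,\xi'))$ into $\Xh_0\times\Xh_0\times\cD$, where $d(\xi,\xi')=(y(\xi),y(\xi'))$. This is a second countable Hausdorff topological groupoid. Let $\cL$ be obtained from it by enlarging the unit space to $\Xh_0$, the new points being one-point orbits. The clopen sets $U_n$ are $\cL$-invariant.

\begin{lemma}\label{lem:local}
$\cL$ is an amenable relation. Its restriction to $\{x\}\times\CY$ is $\CoD$. Its restriction to $X\setminus\{x\}$ is an open subgroupoid of $\cT$ with finite orbits.
\end{lemma}

\begin{proof}
The two restrictions are read off from the definition. It remains to see that the source map is a local homeomorphism at the arrows over $x$ with $t>0$; amenability then follows from (R1).

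Let $B\subset\cD$ be a relatively compact open bisection, $h$ the partial homeomorphism of $Y$ that it defines, and $\varepsilon>0$. Choose $n>1/\varepsilon$ such that Lemma~\ref{lem:slow}(b) holds on $B$ for all $m>n$. The open sets
\begin{equation}\label{eq:bisection}
\widetilde B=\{(\xi,\xi')\in\cL:\ \xi'\in U_n,\ t(\xi')>\varepsilon,\ d(\xi,\xi')\in B\}
\end{equation}
cover the arrows in question. The source map is injective on $\widetilde B$. We claim that its image is the open set of all $\xi'\in U_n$ with $t(\xi')>\varepsilon$ and $y(\xi')\in s(B)$. Over $x$ this is clear. If $\xi'=[m,\lambda,\omega]$ lies in that set, then $m>n$ and $\varphi_m(\lambda)>\varepsilon>1/m$. Hence $h\lambda\in\Lambda_m$, and $\xi=[m,h\lambda,\omega]$ satisfies $(\xi,\xi')\in\widetilde B$.

The map $\xi'\mapsto\xi$ is clearly continuous away from $x$. It is continuous over $x$ because it preserves every $U_k$, satisfies $y(\xi)=h(y(\xi'))$, and changes $t$ by at most $1/k$ on $U_k$. So $\widetilde B$ is an open bisection.
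\end{proof}

\subsection{Blowing up the orbit}\label{ss:limit}
For $v\in V_n$ let $\cL_v$ be the space $X_v$ if $v\ne v_n$, and let $\cL_{v_n}=\cL|_{U_n}$. Dropping the initial segment $x_1\dots x_n$, we regard $U_n$ as $X_{v_n}$ with the point $x_{>n}$ replaced by $\CY$. Put
\[
\Gh_n=\bigsqcup_{v\in V_n}P_v^2\times\cL_v .
\]
Its unit space $\Xh_n$ is $X$ with each point of $O_n$ replaced by a cone. Collapsing the cones over $O_{n+1}\setminus O_n$ is a continuous surjection $\Xh_{n+1}\to\Xh_n$.

To apply (R4), split each $\cL_v$, $v\in V_n$, into clopen invariant pieces according to the first edge $e$, keeping the edges of $\Lambda_{n+1}$ together in one piece. Call $e$ \emph{incoming} if it ends at $v_{n+1}$ and $e\ne x_{n+1}$. Only the pieces $eX_{v_{n+1}}$ with $e$ incoming change in the passage to $\Xh_{n+1}$. They consist of units; replace each of them by the space $eU_{n+1}$. The result is an open subgroupoid of $\Gh_{n+1}$ which contains all units and has a factor map onto $\Gh_n$.

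By (R4) we obtain a relation $\Gh$ on $\Xh=\varprojlim\Xh_n$ with $C^*(\Gh)=\varinjlim C^*(\Gh_n)$. Let $p\colon\Xh\to X$ be the projection. It is injective over $X\setminus O$, and as a Borel groupoid
\begin{equation}\label{eq:pieces}
\Gh=\cT|_{X\setminus O}\ \sqcup\ (O^2\times\CoD).
\end{equation}
In particular $\Gh$ is amenable. The open subgroupoids $\bigsqcup_vP_v^2\times\cL_v^{(0)}$ of $\Gh_n$ have compatible factor maps onto the $\cT_n$. They give a unital inclusion $C^*(\cT)\subset C^*(\Gh)$.

\begin{lemma}\label{lem:Khat}
The inclusion $C^*(\cT)\subset C^*(\Gh)$ is a $K$-equivalence.
\end{lemma}

\begin{proof}
Restriction to the cones maps $C^*(\Gh_n)$ onto $C^*(O_n^2)\otimes C^*(\CoD)$. The kernel $I_n$ lies in $C^*(\cT)$ by Lemma~\ref{lem:local}, and the preimage of $C^*(O_n^2)\otimes1$ is $C^*(\cT_n)+I_n$. By Lemma~\ref{lem:MV}(a), $C^*(\cT_n)+I_n\subset C^*(\Gh_n)$ is a $K$-equivalence. Hence every class of $\Gh_n$ comes from $C^*(\cT)$, and a class of $\cT_n$ that vanishes in $K_*(\Gh_n)$ vanishes in $K_*(\cT)$. Now use continuity of $K$-theory.
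\end{proof}

\subsection{Colouring the orbit}\label{ss:colours}
Let $S$ and $\cE$ be as in Section~\ref{sec:graph}, and call the elements of $S$ \emph{colours}. Fix a colour $o$ with $[o]=0$. Choose a lift $\ell(v)\in H$ of $[v]\in H/R$ for each vertex $v$, with $\ell(v_0)=u$. The \emph{defect} of $v$ is
\begin{equation}\label{eq:defect}
\zeta(v)=\ell(v)-\sum_{e\colon v\to w}\ell(w)\in R .
\end{equation}
At least two incoming edges start at $v$. Give one of them a colour of class $\zeta(v)$, and all the others the colour $o$. For $a\in O\setminus\{x\}$, the last edge in which $a$ differs from $x$ is incoming; let $\chi(a)$ be its colour. Put $\chi(x)=o$.

The \emph{top} of $\Xh_n$ is the closed invariant set $O_n\times\{1\}\times Y$. The restriction of $\Gh_n$ to it is $O_n^2\times\cD$, which has the open subgroupoid
\[
\cE_n=\{(a,b,d)\in O_n^2\times\cD:\ (\chi(a),\chi(b),d)\in\cE\}.
\]
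Let $\G_n\subset\Gh_n$ be the open subgroupoid which equals $\cE_n$ over the top and $\Gh_n$ elsewhere. It contains all units. Each $\Gh_n$-orbit in $O_{n+1}\setminus O_n$ has the form $P_vex_{>n+1}$ with $e$ incoming, so $\chi$ is constant on it. Since $\cE$ contains all units, the lift of $\G_n$ to $\Xh_{n+1}$ lies in $\G_{n+1}$. So (R4) gives an open subgroupoid
\[
\G=\bigcup_n\G_n\ltimes\Xh\ \subset\ \Gh,\qquad C^*(\G)=\varinjlim C^*(\G_n).
\]

\begin{theorem}[Realization of the torsion]\label{thm:blowup}
$\G$ is a minimal amenable relation on the compact space $\Xh$. The orbits of $\G_n\ltimes\Xh$ in $X\setminus O$ are finite. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K_1(\G)=0$ and $(K_0(\G),[1])\cong(H,u)$, and under this isomorphism the map $K_0(\G)\to K_0(\Gh)=H/R$ is the quotient map;
\item the tracial state space of $C^*(\G)$ is $\Delta$, with pairing $\theta$.
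\end{enumerate}
\end{theorem}

\begin{proof}
Amenability follows from (R1), and the statement on orbits from Lemma~\ref{lem:local}.

\emph{Step 1: minimality.} The set $X\setminus O$ is dense in each $\Xh_n$, hence in $\Xh$. As $p$ is closed and injective over $X\setminus O$, every nonempty open subset of $\Xh$ contains the preimage of a nonempty open subset of $X$. By \eqref{eq:pieces} and Proposition~\ref{prop:DE}(a), $p$ maps each $\G$-orbit onto a $\cT$-orbit. So all $\G$-orbits are dense.

\emph{Step 2: an exact sequence.} The groupoid $\cE_n$ is the restriction of $O^2\times\cE$ to the open set $\bigcup_{a\in O_n}\{a\}\times\{\chi(a)\}\times Y$, which meets every orbit. By Proposition~\ref{prop:DE}, $K_1(\cE_n)=0$ and $K_0(\cE_n)=R$, compatibly with the inclusions $\cE_n\subset\cE_{n+1}$. The class of $\{a\}\times Y$ is $[\chi(a)]$.

Restriction to the top maps $C^*(\Gh_n)$ onto $C^*(O_n^2\times\cD)$, which has zero $K$-theory. The preimage of $C^*(\cE_n)$ is $C^*(\G_n)$. So Lemma~\ref{lem:MV}(b) gives $K_1(\G_n)\cong K_1(\Gh_n)$ and an isomorphism
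\begin{equation}\label{eq:split}
(\iota_n,\kappa_n)\colon K_0(\G_n)\to K_0(\Gh_n)\oplus R,
\end{equation}
where $\iota_n$ comes from the inclusion and $\kappa_n$ from restriction to the top.

On $C^*(\G_n)$, restriction to the top of $\Xh_{n+1}$ is the direct sum of restriction to the top of $\Xh_n$ and of the evaluations at the finite orbits in $O_{n+1}\setminus O_n$. These evaluations extend to $C^*(\Gh_n)$, so they annihilate $\ker\iota_n$. Hence the connecting map $\ker\iota_n\to\ker\iota_{n+1}$ is the identity of $R$. In the limit, by Lemma~\ref{lem:Khat}, we get $K_1(\G)=0$ and an exact sequence
\begin{equation}\label{eq:K0ext}
0\to R\to K_0(\G)\to H/R\to0 .
\end{equation}

\emph{Step 3: the extension is $H$.} Let $v\in V_n$ and $\mu\in P_v$. Let $\langle\mu\rangle\in K_0(\G_n)$ be the class of the preimage of $Z(\mu)$. Put $\bar\chi(\mu)=[\chi(\mu x_{>n})]$ if $v=v_n$, and $\bar\chi(\mu)=0$ otherwise. Then $\kappa_n\langle\mu\rangle=\bar\chi(\mu)$, while $\iota_n\langle\mu\rangle$ depends only on $v$. By \eqref{eq:split}, the element
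\[
\ell'(v)=\langle\mu\rangle-\bar\chi(\mu)\in K_0(\G)
\]
depends only on $v$. It lifts $[v]$, and $\ell'(v_0)=[1]$ because $\chi(x)=o$.

We have $\langle\mu\rangle=\sum_e\langle\mu e\rangle$, summed over the edges leaving $v$. We also have $\sum_e\bar\chi(\mu e)=\bar\chi(\mu)+\zeta(v)$: the incoming edges contribute $\zeta(v)$, and if $v=v_n$ the edge $x_{n+1}$ contributes $\bar\chi(\mu)$. Subtracting gives
\[
\ell'(v)-\sum_{e\colon v\to w}\ell'(w)=\zeta(v),
\]
which is \eqref{eq:defect} with $\ell'$ in place of $\ell$. Consider the inductive system $\Z V_n\oplus R$ whose connecting maps fix $R$ and send $v$ to $\sum_{e\colon v\to w}w+\zeta(v)$. Its limit is an extension of $H/R$ by $R$. It maps to $H$ through $\ell$ and to $K_0(\G)$ through $\ell'$, in both cases by the identity on $R$ and on $H/R$. By the five lemma both maps are isomorphisms. They send $v_0$ to $u$ and to $[1]$. This proves (a).

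\emph{Step 4: traces.} Consider a $\G$-invariant probability measure. If $a=\mu x_{>n}$ and $b=\nu x_{>n}$ have the same colour, the bisection $\{(\mu,\nu)\}\times U_n$ lies in $\G_n$ and carries $p^{-1}(b)$ onto $p^{-1}(a)$. Infinitely many points of $O$ have the colour $o$, so $p^{-1}(x)$ is null. By Step~1 its saturation is $p^{-1}(O)$, which is therefore null as well. Invariant probability measures of $\cT$ vanish on $O$. By \eqref{eq:pieces}, the invariant probability measures of $\G$, of $\Gh$ and of $\cT$ are thus all the same as those of $\cT|_{X\setminus O}$. By (R3), restricting tracial states from $C^*(\Gh)$ to $C^*(\G)$ and to $C^*(\cT)$ gives continuous affine bijections of compact sets. Now (b) follows from (a) and naturality of the pairing.
\end{proof}

%======================================================================
\section{Completing the proof}\label{sec:proof}

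\subsection{Compatibility of the two operations}
We keep the notation of Section~\ref{sec:blowup}. A matching for $\cT$ that is disjoint from $O$ is also a matching for $\Gh$ and for $\G$.

\begin{lemma}\label{lem:compatible}
Let $\delta\colon H/R\to\bigoplus_j\Z$ be a homomorphism, and take the matching of Proposition~\textup{\ref{prop:match}}. The functions $\beta_m$ can be chosen so that the matching is asymptotic for $\G$, with index the composite $H\to H/R\xrightarrow{\delta}\bigoplus_j\Z$.
\end{lemma}

\begin{proof}
\emph{The choice of $\beta_m$.} Consider the pairs $\{\omega,\omega'\}\subset X_{w_m}$ occurring in \eqref{eq:tails} at level $m$. They are disjoint. For each $k\ge m$, all but finitely many of them come from points outside $M_k$, and then $\omega$ and $\omega'$ agree up to level $k$. So collapsing each pair to a point gives an infinite compact Hausdorff space. By Urysohn's lemma there is a continuous $\beta_m\colon X_{w_m}\to[0,1]$ which attains $1$, is constant on each pair, and vanishes at the finitely many $\omega$ with $P_{w_m}\omega\subset M_m\cup M_m'$.

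\emph{Generators.} Let $B,\varepsilon,n$ be as in \eqref{eq:bisection} and $f\in C_c((\varepsilon,1]\times B)$. Define $\tilde f(\xi,\xi')=f(t(\xi'),d(\xi,\xi'))$ on $\widetilde B$. As $U_n$ is compact, $\tilde f\in C_c(\widetilde B)\subset C_c(\cL)$. The restrictions of these functions to $\CoD$, together with the unit, generate $C^*(\CoD)$. So $C^*(\cL)$ is generated by the $\tilde f$, the unit and $I_0\subset C^*(\cT)$. Each $C^*(\Gh_k)$ is generated by $C^*(\cT_k)$ and the summand $C^*(\cL|_{U_k})$ of $C^*(\cL)$. Hence $C^*(\Gh)$ is generated by $C^*(\cT)$ and the functions $\tilde f$.

\emph{The matching.} Over $X\setminus O$, the only values of $\tilde f$ that can be nonzero are
\[
\tilde f\big([m,\lambda,\omega],[m,\lambda',\omega]\big)=f\big(\varphi_m(\lambda')\beta_m(\omega),(\lambda,\lambda')\big),\qquad m>n,\ \ \beta_m(\omega)>0 .
\]
The points involved lie outside $M_m\cup M_m'$. If they lie in $N$ or $N'$, then $\sigma$ or $\sigma^{-1}$ only replaces $\omega$ by its partner, which does not change the value. So $\pi(\tilde f)=\pi'(\tilde f)$, and the matching is asymptotic for $\Gh$. Its index is $\delta$, by Lemma~\ref{lem:Khat} and Proposition~\ref{prop:match}. Restrict to $C^*(\G)$ and use Theorem~\ref{thm:blowup}(a).
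\end{proof}

\subsection{The range theorem}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Choose a surjection $\bigoplus_j\Z\to G_1$ whose kernel $W$ has infinite rank, and put $H=G_0\oplus W$. Extend $\rho$ to $\theta\colon H\to\Aff(\Delta)$ by sending a basis of $W$ onto a dense subset that contains $1$. In Case (N), let $u$ be a basis element with $\theta(u)=1$. The map $\delta(g,w)=w\in\bigoplus_j\Z$ vanishes on the torsion of $H$. Its kernel is $G_0$ and its cokernel is $G_1$.

Construct $\G$ from $(H,\theta,u)$ as in Section~\ref{sec:blowup}, with the matching and the functions $\beta_m$ of Lemma~\ref{lem:compatible}. There is no circularity, since the diagram, the orbit $O$ and the matching do not depend on the $\beta_m$. By Theorem~\ref{thm:blowup}, the hypotheses of Theorem~\ref{thm:glue} hold. The glued relation $\G'$ is minimal and amenable, and
\[
K_0(\G')=\ker\delta=G_0,\qquad K_1(\G')=\operatorname{coker}\delta=G_1,\qquad\Tt(C^*(\G'))=\R_{\ge0}\Delta .
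\]
The first and third identifications are induced by $C^*(\G')\subset C^*(\G)$, so the pairing is $\theta|_{G_0}=\rho$.

\emph{Case \textup{(U)}.} Here $\delta(u)=0$, so there are no unmatched points. The inclusion is unital and $[1]=u$.

\emph{Case \textup{(N)}.} By density there are $h_k\in H/R$ with $f_k<\theta(h_k)<f_{k+1}$. Put $h_0=0$. Each $h_k-h_{k-1}$ is positive and nonzero, so it is a nonempty sum of classes of cylinders. Hence there is an infinite sequence of cylinders whose masses, as functions on $\Delta$, add up to $\gamma$. Apply Theorem~\ref{thm:glue}(c) to their preimages in $\Xh$. This gives nonempty open sets $V_i'$ of units of $\G'$ whose masses add up to $\gamma$. Restrict $\G'\times\N^2$ to the non-compact open set $\bigcup_iV_i'\times\{i\}$. By (R2) this changes neither $K$-theory, nor the trace cone, nor the pairing. By (R3) the scale becomes $\gamma$.
\end{proof}

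\begin{remark}
If $G_0$ is torsion-free, one can take $\G=\cT$ and omit Sections~\ref{sec:graph} and~\ref{sec:blowup} and Lemma~\ref{lem:compatible}.
\end{remark}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $G_i=K_i(A)$ and let $\rho$ be the pairing. If $A$ is unital, let $\Delta$ be its tracial state space and $u=[1_A]$; this is Case (U). Otherwise let $\Delta$ be a base of $\Tt(A)$ as in Theorem~\ref{thm:class}. Choose an increasing approximate unit $(e_k)$ of nonzero elements of the Pedersen ideal, and put $f_k(\tau)=\frac k{k+1}\tau(e_k)$. Nonzero traces on $A$ are faithful, so $0<f_1<f_2<\cdots$, and $\sup_kf_k$ is the scale of $A$; this is Case (N). Let $\G_A$ be the relation given by Theorem~\ref{thm:range}.

There is a relation $\G_\JS$ with $C^*_r(\G_\JS)\cong\JS$ \cite{DPS18}, \cite[Corollary~1.9]{Li}. It is amenable because $\JS$ is nuclear \cite{ADR}. So $\G_A\times\G_\JS$ is an amenable relation, with $C^*$-algebra $C^*(\G_A)\otimes\JS$. This algebra is classifiable by (R1) and because $\JS\otimes\JS\cong\JS$. It is stably finite because it is simple and has a nonzero densely finite trace. The algebra $\JS$ has a unique tracial state, and its unital inclusion of the scalars is a $KK$-equivalence \cite{JS}. So tensoring with $\JS$ preserves $K$-theory, the trace cone, the pairing, the scale, and the existence and class of a unit. Theorem~\ref{thm:class} now gives
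\[
A\cong C^*(\G_A\times\G_\JS).
\]
The functions on the unit space form a $C^*$-diagonal, and its Weyl twist is the trivial twist over $\G_A\times\G_\JS$ \cite{Ku,Re08}.
\end{proof}

%======================================================================
\begin{thebibliography}{99}

\bibitem{ALT} M.~F. Ala, H.-C. Liao and A.~Tikuisis, \emph{\'Etale equivalence relations with certain prescribed torsion in their homology}, arXiv:2504.17914.

\bibitem{ADR} C.~Anantharaman-Delaroche and J.~Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, Geneva, 2000.

\bibitem{BL} S.~Barlak and X.~Li, \emph{Cartan subalgebras and the UCT problem, II}, Math. Ann. 378 (2020).

\bibitem{Bl} B.~Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem{BCSS} J.~H. Brown, L.~O. Clark, A.~Sierakowski and A.~Sims, \emph{Purely infinite simple $C^*$-algebras that are principal groupoid $C^*$-algebras}, J. Math. Anal. Appl. 439 (2016).

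\bibitem{DPS18} R.~J. Deeley, I.~F. Putnam and K.~R. Strung, \emph{Constructing minimal homeomorphisms on point-like spaces and a dynamical presentation of the Jiang--Su algebra}, J. Reine Angew. Math. 742 (2018).

\bibitem{DPS21} R.~J. Deeley, I.~F. Putnam and K.~R. Strung, \emph{Non-homogeneous extensions of Cantor minimal systems}, arXiv:1907.04153.

\bibitem{DPS24} R.~J. Deeley, I.~F. Putnam and K.~R. Strung, \emph{Classifiable $C^*$-algebras from minimal $\Z$-actions and their orbit-breaking subalgebras}, Math. Ann. 388 (2024).

\bibitem{EHS} E.~G. Effros, D.~E. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. 102 (1980).

\bibitem{Ell} G.~A. Elliott, \emph{An invariant for simple $C^*$-algebras}, Canadian Mathematical Society 1945--1995, Vol.~3, Ottawa, 1996.

\bibitem{ES1} S.~Evington and P.~Sibbel, \emph{Principal groupoid models for stable UCT Kirchberg algebras}, arXiv:2605.30147.

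\bibitem{ES2} S.~Evington and P.~Sibbel, \emph{Every classifiable simple $C^*$-algebra has a $C^*$-diagonal}, arXiv:2611.04648.

\bibitem{GM} J.~Gabe and A.~Miller, \emph{Self-adjoint traces on the Pedersen ideal of $C^*$-algebras}, arXiv:2409.03587.

\bibitem{GL3} G.~Gong and H.~Lin, \emph{On classification of non-unital amenable simple $C^*$-algebras, III: The range and the reduction}, Ann. K-Theory 7 (2022); arXiv:2010.01788.

\bibitem{GL4} G.~Gong and H.~Lin, \emph{On classification of nonunital amenable simple $C^*$-algebras, IV: Stably projectionless $C^*$-algebras}, Ann. K-Theory 9 (2024), 143--339.

\bibitem{Goo} K.~R. Goodearl, \emph{Partially ordered abelian groups with interpolation}, Math. Surveys Monogr. 20, Amer. Math. Soc., 1986.

\bibitem{Has} M.~Haslehurst, \emph{Some examples of factor groupoids}, arXiv:2204.13888.

\bibitem{IR} N.~A. Ivanov and A.~I. Raad, \emph{Every classifiable stably finite $C^*$-algebra has an untwisted \'etale groupoid model}, arXiv:2611.16079.

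\bibitem{JS} X.~Jiang and H.~Su, \emph{On a simple unital projectionless $C^*$-algebra}, Amer. J. Math. 121 (1999).

\bibitem{Ka} T.~Katsura, \emph{A class of $C^*$-algebras generalizing both graph algebras and homeomorphism $C^*$-algebras I, fundamental results}, Trans. Amer. Math. Soc. 356 (2004).

\bibitem{Ku} A.~Kumjian, \emph{On $C^*$-diagonals}, Canad. J. Math. 38 (1986).

\bibitem{Li} X.~Li, \emph{Every classifiable simple $C^*$-algebra has a Cartan subalgebra}, Invent. Math. 219 (2020).

\bibitem{OY} D.~Oyetunbi and D.~Yang, \emph{A principal groupoid model for Kirchberg algebras}, arXiv:2612.15759.

\bibitem{Pu18} I.~F. Putnam, \emph{Some classifiable groupoid $C^*$-algebras with prescribed $K$-theory}, Math. Ann. 370 (2018), 1361--1387.

\bibitem{Pu21} I.~F. Putnam, \emph{An excision theorem for the $K$-theory of $C^*$-algebras, with applications to groupoid $C^*$-algebras}, arXiv:2008.09705.

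\bibitem{Re80} J.~Renault, \emph{A groupoid approach to $C^*$-algebras}, Lecture Notes in Math. 793, Springer, 1980.

\bibitem{Re08} J.~Renault, \emph{Cartan subalgebras in $C^*$-algebras}, Irish Math. Soc. Bull. 61 (2008).

\bibitem{Re15} J.~Renault, \emph{Topological amenability is a Borel property}, Math. Scand. 117 (2015).

\bibitem{STW} C.~Schafhauser, A.~Tikuisis and S.~White, \emph{Nuclear $C^*$-algebras: 99 problems}, 2025.

\bibitem{Sims} A.~Sims, \emph{Hausdorff \'etale groupoids and their $C^*$-algebras}, in: Operator algebras and dynamics: groupoids, crossed products, and Rokhlin dimension, Birkh\"auser, 2020.

\bibitem{Sz} W.~Szyma\'nski, \emph{The range of $K$-invariants for $C^*$-algebras of infinite graphs}, Indiana Univ. Math. J. 51 (2002).

\bibitem{Tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, $K$-Theory 17 (1999).

\bibitem{Vo} D.~Voiculescu, \emph{A note on quasi-diagonal $C^*$-algebras and homotopy}, Duke Math. J. 62 (1991).

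\bibitem{Ye} T.~Yeend, \emph{Topological higher-rank graphs and the $C^*$-algebras of topological 1-graphs}, Contemp. Math. 414, Amer. Math. Soc., 2006.

\end{thebibliography}

\end{document}
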